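\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\title[The Cell-by-Cell Model on Lipschitz Membranes]{Holomorphic Semigroups and Uniform Bounds for the Cell-by-Cell Model of Electrophysiology on Lipschitz Membranes}
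\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The cell-by-cell (EMI) model of electrophysiology is governed by a non-local
operator on the cell membranes that has no maximum principle. For networks of
Lipschitz cells in any dimension, with gap junctions allowed, we prove that this
operator generates a bounded holomorphic semigroup of angle $\pi/2$ on $L^p$ for
$1\le p\le\infty$ and on continuous functions. It has maximal regularity for
$1<p<\infty$. As a consequence, bounded initial data give global, uniformly
bounded solutions for Hodgkin--Huxley currents in every dimension and for
FitzHugh--Nagumo currents in dimensions two and three.
\end{abstract}

\maketitle

\section{Introduction}
We prove $L^\infty$-estimates for the cell-by-cell model of electrically
excitable tissue when the cells are only Lipschitz regular. This covers
polyhedral cells and cells that are joined to one another, as in the heart.

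To state the problem, let $\Omega_1,\dots,\Omega_m$ be cells inside a domain
$D\subset\R^N$, let $\Omega_0$ be the extracellular space, and let $\Gamma$ be the
union of the cell boundaries. Write $u_j$ for the electric potential in
$\Omega_j$ and $\nu_j$ for the outer normal. The model reads
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
 \Div(\sigma\nabla u_j)&=0 &&\text{in }\Omega_j,\\
 \sigma\nabla u_0\cdot\nu_0&=0 &&\text{on }\partial D,\\
 -\sigma\nabla u_j\cdot\nu_j=\sigma\nabla u_k\cdot\nu_k
   &=\kappa\bigl(\partial_tv+I(x,v,w)\bigr)
   &&\text{on }\partial\Omega_j\cap\partial\Omega_k,\ j>k,\\
 \partial_tw&=G(x,v,w)&&\text{on }\Gamma,
\end{aligned}\right.
\end{equation}
where $v=u_j-u_k$ is the membrane voltage, $\sigma$ the conductivity, $\kappa$ the
capacitance, $I$ the ionic current and $w$ a vector of gating variables; see
\cite{MJP07,TMR21}. Eliminating the potentials leads to
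\begin{equation}\label{eq:abstract}
 \partial_tv+Av+I(x,v,w)=0,\qquad \partial_tw=G(x,v,w),
\end{equation}
with a self-adjoint operator $A$ on $L^2(\Gamma)$. For one cell and $\kappa=1$ it
is formally $(\Lambda_0^{-1}+\Lambda_1^{-1})^{-1}$, where $\Lambda_0$ and
$\Lambda_1$ are the Dirichlet-to-Neumann operators of the two sides. Unlike these
two operators, $A$ does not in general satisfy a maximum principle.

Existence of weak solutions has been studied in \cite{CFS02,Ven06}, and with gap
junctions in \cite{BBST22}. For a single smooth cell, Matano and Mori \cite{MM11}
obtained uniform $L^\infty$-bounds and global classical solutions. They use a
\emph{quasipositivity principle}, which roughly says that the maximum principle
holds up to a bounded perturbation. Pr\"uss and Simonett \cite{PS18} developed an
$L^p$-theory, again for a smooth interface. But $\Gamma$ is not smooth along the
rim of a gap junction, and quasipositivity already fails for a triangle, as we
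show in Example~\ref{ex:triangle}. To our knowledge it has remained open whether
$\e^{-tA}$ is bounded on $L^\infty$ for small $t$ when $\Gamma$ is merely
Lipschitz. The results for the Dirichlet-to-Neumann operator in
\cite{AtE17,tEO17,BO22} do not apply to $A$.

Section~\ref{sec:prelim} contains the assumptions and the definition of $A$.
In Section~\ref{sec:elliptic} we estimate the resolvent $(\lambda+A)^{-1}$
pointwise, and the outcome is Theorem~\ref{thm:resolvent}. The argument depends on
the length scale. Below $|\lambda|^{-1}$ the cells decouple, and we reflect each
potential across the membrane as in \cite{Nit11}. Above $|\lambda|^{-1}$ the
membranes are almost transparent, so the potential is close to a solution of one
scalar equation across them. We bound the error by Savar\'e's translation method
\cite{Sav98}. It is just small enough for the De Giorgi--Nash estimate to be
iterated down to the scale $|\lambda|^{-1}$. Iterations of this kind go back to
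Campanato and, in homogenization, to \cite{AL87,AS16}.

Section~\ref{sec:parabolic} treats the evolution. We find in particular that for
some $\beta>0$
\[
 |\e^{-tA}h(x)|^2\le C\int_\Gamma
 \frac{t^\beta}{(t+|x-y|)^{N-1+\beta}}\,|h(y)|^2\dd S(y),\qquad 0<t\le1,
\]
and that the same is true for complex times (Theorem~\ref{thm:pointwise}). This
answers the question above. It also gives holomorphy on all $L^p$-spaces and on
continuous functions, as well as maximal regularity (Theorem~\ref{thm:semigroup}).
Finally, Theorem~\ref{thm:nonlinear} provides uniform bounds for Hodgkin--Huxley
and FitzHugh--Nagumo currents on networks of Lipschitz cells, for all bounded
initial data.

The Lipschitz constants of the cells are arbitrary. The conductivity has to
satisfy condition~\eqref{eq:M} below, which holds in the standard case of one
intracellular and one extracellular constant. We make no claim for general
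measurable conductivities. We take $D$ to be bounded, and we treat currents of
superlinear growth only for $N\le3$.

\section{Preliminaries}\label{sec:prelim}
Let $N\ge2$. A \emph{Lipschitz set} is a non-empty, bounded, open subset of $\R^N$
that near each boundary point is, after a rigid motion, the epigraph of a
Lipschitz function. We fix a connected Lipschitz set $D$ and disjoint Lipschitz
sets $\Omega_1,\dots,\Omega_m$ whose closures lie in $D$. These closures may
meet. We assume that $\Omega_0:=D\setminus\bigcup_{j\ge1}\overline{\Omega_j}$ is a
Lipschitz set, too. Put
\[
 \Gamma:=\bigcup_{j\ge1}\partial\Omega_j,\qquad
 \Gamma_s:=\{y\in\R^N:\dist(y,\Gamma)<s\},
\]
and let $S$ be the $(N-1)$-dimensional Hausdorff measure. We fix
$\kappa\in L^\infty(\Gamma)$ with a positive lower bound and form all spaces
$L^p(\Gamma)$ with respect to $\mu:=\kappa S$. Their norms are written
$\|\cdot\|_p$. Since $\Gamma$ is a finite union of Lipschitz boundaries,
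$\mu(\Gamma\cap B(x,r))$ is comparable to $r^{N-1}$ for $x\in\Gamma$ and $r\le1$,
and
\begin{equation}\label{eq:layervolume}
 |\Gamma_s\cap B(y,t)|\le Cst^{N-1}\qquad(y\in\R^N,\ 0<s\le t\le1).
\end{equation}

Let $\Gamma^\circ$ be the set of points of $\Gamma$ that lie in exactly two of the
sets $\partial\Omega_j$, $0\le j\le m$. It is open in $\Gamma$. It has full
measure, because $\Omega_j$ has density $1/2$ at almost every point of
$\partial\Omega_j$. We regard the elements of $V:=\bigoplus_{j=0}^mH^1(\Omega_j)$
as complex functions on $D$. For $u=(u_j)\in V$ we write $\nabla u$ for the
piecewise gradient and
\[
 [u]:=u_j-u_k\quad\text{on }
 \Gamma^\circ\cap\partial\Omega_j\cap\partial\Omega_k,\ j>k,
\]
for the jump. Then $u\in BV(D)$, its variation measure is
$|\nabla u|\dd x+|[u]|\dd S$, and $u\in H^1(D)$ if and only if $[u]=0$; see
\cite[Chapter~3]{AFP00}.

The conductivity $\sigma$ is a real symmetric matrix function on $D$ that is
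bounded, measurable and uniformly positive definite. We assume that there are
$R,\rho_*\in(0,1]$ and $L\ge0$ with the following property. For each $x\in\Gamma$
we have $B(x,4R)\subset D$, and there is a ball $Z_x\subset B(0,1)$ of radius
$\rho_*$ such that, in the sense of quadratic forms,
\begin{equation}\label{eq:M}\tag{M}
 \sigma(y-t\xi)\le\sigma(y)+Lt
 \quad\text{for all $\xi\in Z_x$, $0<t\le R$ and a.e.\ $y\in B(x,2R)$.}
\end{equation}

\begin{remark}
Let $\sigma=\sigma_e$ in $\Omega_0$ and $\sigma=\sigma_i$ in the cells, where
$\sigma_e$ and $\sigma_i$ are Lipschitz continuous on $D$. Suppose that each point
of $\Gamma\cap\partial\Omega_0$ has a neighborhood on which
$\sigma_i\ge\sigma_e$, or one on which $\sigma_i\le\sigma_e$. Then \eqref{eq:M}
holds. Indeed, the indicator function of $\Omega_0$ is locally monotone along an
open cone of directions, and $\Gamma$ is compact. In particular, any two positive
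scalar constants $\sigma_i$ and $\sigma_e$ are admissible.
\end{remark}

\begin{convention}
Constants $C$ may depend on the sets $\Omega_j$, on $\sigma$ and $\kappa$, and on
the angle of the sector under consideration. They do not depend on points, radii
or the spectral parameter. The letter $\zeta$ denotes a complex constant, and
$q:=2N$.
\end{convention}

\begin{lemma}\label{lem:poincare}
For $u\in V$, $x\in\Gamma$ and $0<r\le R$,
\[
 \inf_\zeta\int_{B(x,r)}|u-\zeta|^2
 \le Cr^2\int_{B(x,2r)}|\nabla u|^2+Cr\int_{\Gamma\cap B(x,2r)}|[u]|^2\dd\mu .
\]
Moreover, $\inf_\zeta\|u-\zeta\|_V\le C\|\nabla u\|_{L^2(D)}+C\|[u]\|_2$.
\end{lemma}
\begin{proof}
By Poincar\'e's inequality in $BV$, the mean value $\zeta$ of $u$ on $B(x,2r)$
satisfies
\[
 \int_{B(x,2r)}|u-\zeta|
 \le Cr\int_{B(x,2r)}|\nabla u|+Cr\int_{\Gamma\cap B(x,2r)}|[u]|\dd\mu .
\]
Cover $\Omega_j\cap B(x,r)$ by a bounded number of sets
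$Q\subset\Omega_j\cap B(x,2r)$ that are uniformly bi-Lipschitz images of cubes of
side comparable to $r$. On each of them
\[
 \|u-\zeta\|_{L^2(Q)}\le Cr\|\nabla u\|_{L^2(Q)}+Cr^{-N/2}\|u-\zeta\|_{L^1(Q)}.
\]
The first claim now follows from the Cauchy--Schwarz inequality. The second is
proved in the same way, with $D$ in place of the balls.
\end{proof}

Set $\fa(u,\phi):=\int_D\sigma\nabla u\cdot\nabla\overline\phi$ for $u,\phi\in V$,
and define a quadratic form on $\{[u]:u\in V\}$ by
\[
 \fb(v,v):=\min\{\fa(u,u):u\in V,\ [u]=v\}.
\]
By Lemma~\ref{lem:poincare} the minimum is attained, the form is closed, and its
domain embeds compactly into $L^2(\Gamma)$. The domain is dense, since it contains
the traces of all test functions supported near a point of $\Gamma^\circ$. Let
$A\ge0$ be the associated self-adjoint operator. Then $v\in D(A)$ and $Av=g$ if
and only if there is $u\in V$ with
\begin{equation}\label{eq:A}
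 [u]=v\quad\text{and}\quad
 \fa(u,\phi)=\int_\Gamma g\,\overline{[\phi]}\dd\mu\quad\text{for all }\phi\in V.
\end{equation}
We call $u$ a \emph{potential} of $v$. Thus \eqref{eq:abstract} is the weak form
of \eqref{eq:model}. Note that $A[\phi]=0$ if $\phi$ is constant on each
$\Omega_j$.

Finally, let $X$ be the closure in $L^\infty(\Gamma)$ of the jumps $[\phi]$ of all
$\phi=(\phi_j)$ with $\phi_j\in\mathrm{C}(\overline{\Omega_j})$. Elements of $X$
are continuous on $\Gamma^\circ$, and $X$ is dense in $L^p(\Gamma)$ for
$p<\infty$. If the closures of the cells are disjoint, then
$X=\mathrm{C}(\Gamma)$.

\section{The Resolvent Problem}\label{sec:elliptic}
Fix $\theta\in(\pi/2,\pi)$. Throughout this section $\lambda\ne0$ satisfies
$|\arg\lambda|\le\theta$, and $\ell:=1/|\lambda|$. For $h\in L^q(\Gamma)$ let
$v:=\lambda(\lambda+A)^{-1}h$, and let $u$ be a potential of $v$. This means that
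$[u]=v$ and
\begin{equation}\label{eq:resolvent}
 \fa(u,\phi)+\lambda\int_\Gamma v\,\overline{[\phi]}\dd\mu
 =\lambda\int_\Gamma h\,\overline{[\phi]}\dd\mu\qquad\text{for all }\phi\in V.
\end{equation}

\subsection{Small scales}
Take $\phi$ in \eqref{eq:resolvent} to vanish outside $\Omega_j$. This shows that
$u_j$ solves a Neumann problem on $\Omega_j$, with boundary datum
\begin{equation}\label{eq:datum}
 g_j=\pm\kappa\lambda(h-v)\quad\text{on }\Gamma\cap\partial\Omega_j,
 \qquad g_0=0\quad\text{on }\partial D.
\end{equation}
We need the following case of \cite[Theorem~3.14]{Nit11}. Let $z$ be an
$H^1$-solution of $\Div(\sigma\nabla z)=0$ on a Lipschitz set, with Neumann datum
in $L^s$ and $s\ge2$. Then the trace of $z$ lies in $L^{s_1}$ for all
$s_1<\infty$ with $1/s_1>1/s-1/(N-1)$. If $s>N-1$, then $z$ is H\"older continuous
up to the boundary.

We also need a scale-invariant bound. Its proof uses the reflection argument of
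\cite[Section~3.1]{Nit11}.

\begin{lemma}\label{lem:reflection}
Let $y\in\overline{\Omega_j}$, $0<\delta\le R$ and $B:=B(y,\delta)\subset D$.
Suppose that $z\in H^1(\Omega_j)\cap\mathrm{C}(\overline{\Omega_j})$ and
$g\in L^q(\partial\Omega_j\cap B)$ satisfy
$\int_{\Omega_j}\sigma\nabla z\cdot\nabla\phi=\int_{\partial\Omega_j}g\phi\dd S$
for all $\phi\in\mathrm{C}_c^\infty(B)$. Then
\[
 |z(y)|\le C\delta^{-N/2}\|z\|_{L^2(\Omega_j\cap B)}
 +C\delta^{1-(N-1)/q}\|g\|_{L^q(\partial\Omega_j\cap B)}.
\]
\end{lemma}
\begin{proof}
We may assume that $z$ and $g$ are real. If $\dist(y,\partial\Omega_j)$ exceeds a
small fixed multiple of $\delta$, the claim is the interior estimate
\cite[Theorem~8.17]{GT01}. Otherwise there are a cube $Q=(-\rho,\rho)^N$ with
$\rho$ comparable to $\delta$ and a uniformly bi-Lipschitz map $\Phi\colon Q\to B$
such that $\Phi^{-1}(\Omega_j)=Q\cap\{x_N>0\}$ and $y\in\Phi(\frac12Q)$.

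Let $\tilde z\in H^1(Q)$ be the even extension of $z\circ\Phi$. Extend the
transformed coefficients evenly, except for the entries $(i,N)$ and $(N,i)$ with
$i<N$, which are extended oddly. The resulting matrix $\tilde\sigma$ is bounded and
uniformly elliptic. If $\tilde g$ denotes the transformed datum, then for
$\phi\in\mathrm{C}_c^\infty(Q)$
\[
 \int_Q\tilde\sigma\nabla\tilde z\cdot\nabla\phi
 =2\int\tilde g(x')\phi(x',0)\dd x'
 =-\int_Q\tilde g(x')\sgn(x_N)\,\partial_N\phi\dd x .
\]
The right-hand side is the divergence of a field whose $L^q(Q)$-norm is at most
$C\delta^{1/q}\|g\|_{L^q(\partial\Omega_j\cap B)}$. Since $q>N$, we can apply
\cite[Theorem~8.17]{GT01} to $\pm\tilde z$ in $Q$.
\end{proof}

\begin{lemma}\label{lem:small}
We have $u_j\in\mathrm{C}(\overline{\Omega_j})$ for all $j$, so that $v\in X$. If
$2\ell\le R$ and $x\in\Gamma^\circ$, then
\[
 |v(x)|\le C\ell^{-N/2}\inf_\zeta\|u-\zeta\|_{L^2(B(x,2\ell))}
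 +C\ell^{-(N-1)/q}\|h\|_{L^q(\Gamma\cap B(x,2\ell))}.
\]
\end{lemma}
\begin{proof}
If $v\in L^s(\Gamma)$ with $2\le s\le q$, then the data \eqref{eq:datum} lie in
$L^s$, and the result quoted above improves the integrability of $v=[u]$.
Starting from $s=2$, we reach $s>N-1$ in finitely many steps. Hence each $u_j$ is
continuous up to the boundary.

Fix $\zeta$, write $B:=B(x,2\ell)$ and $d(y):=2\ell-|y-x|$, and let
\[
 M:=\max_j\sup_{y\in\overline{\Omega_j}\cap B}d(y)^{N/2}|u_j(y)-\zeta|<\infty .
\]
Let $y\in\overline{\Omega_j}\cap B$ and $\delta:=\eps d(y)$ with $0<\eps\le1/2$.
On $B(y,\delta)$ we have $d\ge d(y)/2$, and thus $|v|\le Cd(y)^{-N/2}M$ there. By
\eqref{eq:datum} and Lemma~\ref{lem:reflection},
\[
 |u_j(y)-\zeta|\le C\delta^{-N/2}\|u-\zeta\|_{L^2(B)}
 +C\frac{\delta}{\ell}\,d(y)^{-N/2}M
 +C\frac{\delta^{1-(N-1)/q}}{\ell}\|h\|_{L^q(\Gamma\cap B)}.
\]
Multiply by $d(y)^{N/2}$ and use $\delta\le2\eps\ell$. This gives
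\[
 M\le C\eps^{-N/2}\|u-\zeta\|_{L^2(B)}+C\eps M
 +C\ell^{N/2-(N-1)/q}\|h\|_{L^q(\Gamma\cap B)}.
\]
For small $\eps$ the middle term can be absorbed. The claim follows because
$|v(x)|\le2(2\ell)^{-N/2}M$.
\end{proof}

\subsection{Large scales}
It remains to control the mean oscillation of $u$ at the scale $\ell$. We first
show that a solution without jumps has little energy in a thin layer around
$\Gamma$. This is the only place where \eqref{eq:M} is used. The first half of the
proof follows the method of \cite{Sav98}.

\begin{lemma}\label{lem:layer}
Let $x\in\Gamma$ and $0<s\le r\le R$. Suppose that $\phi\in H^1(B(x,2r))$ solves
$-\Div(\sigma\nabla\phi)=g\in L^2(B(x,2r))$. Put
$K:=\|\nabla\phi\|_{L^2(B(x,2r))}+r\|g\|_{L^2(B(x,2r))}$. Then
\[
 \|\nabla\phi\|_{L^2(\Gamma_s\cap B(x,r))}\le C(s/r)^{1/2}\log(2r/s)\,K .
\]
\end{lemma}
\begin{proof}
We may assume that $s\le r/8$. Write $F:=\nabla\phi$ and
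$|\xi|_\sigma^2:=\sigma\xi\cdot\overline\xi$. Choose
$\eta\in\mathrm{C}_c^\infty(B(x,7r/4))$ with $0\le\eta\le1$, $|\nabla\eta|\le C/r$
and $\eta=1$ on $B':=B(x,3r/2)$. Let $\xi\in Z_x$ and $0<t\le r/8$. The difference
$\Delta\phi:=\phi(\cdot+t\xi)-\phi$ has norm at most $tK$ in $L^2(B(x,7r/4))$.
Testing the equation with $\psi:=\eta\,\Delta\phi$, we obtain
\begin{equation}\label{eq:translate}
 \int|\nabla\psi|_\sigma^2
 =\int|\nabla(\phi+\psi)|_\sigma^2-\int|F|_\sigma^2-2\Real\int g\overline\psi .
\end{equation}
The last term is at most $2(t/r)K^2$ in modulus. Moreover,
\[
 \nabla(\phi+\psi)=\eta F(\cdot+t\xi)+(1-\eta)F+\Delta\phi\,\nabla\eta,
\]
so convexity gives
\[
 \int|\nabla(\phi+\psi)|_\sigma^2
 \le\int\eta\,|F(\cdot+t\xi)|_\sigma^2+\int(1-\eta)|F|_\sigma^2+C\frac trK^2 .
\]
By \eqref{eq:M}, the first integral on the right is
\[
 \int\eta(y-t\xi)\,\sigma(y-t\xi)F(y)\cdot\overline{F(y)}\dd y
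 \le\int\eta\,|F|_\sigma^2+C\frac trK^2 .
\]
Hence \eqref{eq:translate} yields
$\|F(\cdot+t\xi)-F\|_{L^2(B')}^2\le C(t/r)K^2$.

Define $P_tH(y):=|Z_x|^{-1}\int_{Z_x}H(y+t\xi)\dd\xi$. Averaging the last estimate
over $\xi$, we get
\begin{equation}\label{eq:P1}
 \|F-P_tF\|_{L^2(B')}\le C(t/r)^{1/2}K\qquad(0<t\le r/8).
\end{equation}
Let $Y:=\Gamma_s\cap B(x,r)$. We have $|P_tH(y)|^2\le Ct^{-N}\int_{B(y,t)}|H|^2$.
Thus Fubini's theorem and \eqref{eq:layervolume} show that
\begin{equation}\label{eq:P2}
 \|P_tH\|_{L^2(Y)}\le C(s/t)^{1/2}\|H\|_{L^2(B')}\qquad(s\le t\le r/8).
\end{equation}
Put $t_k:=2^ks$ and choose $n$ with $r/16<t_n\le r/8$. Since the operators $P_t$
commute, on $Y$ we can write
\[
 F=(F-P_sF)
 +\sum_{k=0}^{n-1}\Bigl(P_{t_k}(F-P_{t_{k+1}}F)-P_{t_{k+1}}(F-P_{t_k}F)\Bigr)
 +P_{t_n}F .
\]
By \eqref{eq:P1} and \eqref{eq:P2}, each of these $n+2$ terms has norm at most
$C(s/r)^{1/2}K$ in $L^2(Y)$.
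\end{proof}

For an open set $U\subset D$ we define the energy
\[
 E(U):=\int_U|\nabla u|^2+\frac1\ell\int_{\Gamma\cap U}|v|^2\dd\mu .
\]

\begin{lemma}\label{lem:cacc}
We have $E(D)\le C\ell^{-1}\|h\|_2^2$. For $x\in\Gamma$ and $0<r\le R$,
\[
 E(B(x,r/2))\le\frac C{r^2}\inf_\zeta\int_{B(x,r)}|u-\zeta|^2
 +\frac C\ell\int_{\Gamma\cap B(x,r)}|h|^2\dd\mu .
\]
\end{lemma}
\begin{proof}
Let $\eta$ be a cut-off function between $B(x,r/2)$ and $B(x,r)$. Test
\eqref{eq:resolvent} with $\phi=\eta^2(u-\zeta)$, whose jump is $\eta^2v$. Since
$|a+\lambda b|\ge\cos(\theta/2)(a+|\lambda|b)$ for $a,b\ge0$, we obtain
\[
 \int\eta^2|\nabla u|^2+\frac1\ell\int_\Gamma\eta^2|v|^2\dd\mu
 \le C\int\eta\,|\nabla u|\,|\nabla\eta|\,|u-\zeta|
 +\frac C\ell\int_\Gamma\eta^2|h|\,|v|\dd\mu .
\]
Now apply Young's inequality. For the first claim take $\eta=1$.
\end{proof}

The next lemma says that above the scale $\ell$ the jumps of $u$ are a small
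perturbation.

\begin{lemma}\label{lem:compare}
Let $12\ell\le R$.
\begin{enumerate}[(i)]
\item If $x\in\Gamma$ and $12\ell\le r\le R$, then there is $u^*\in H^1(B(x,r))$
with $\Div(\sigma\nabla u^*)=0$ in $B(x,r)$ and
\[
 \|u-u^*\|_{L^2(B(x,r))}\le C(\ell r)^{1/2}\log(r/\ell)\,E(B(x,2r))^{1/2}.
\]
\item We have
$\inf_\zeta\|u-\zeta\|_{L^2(D)}\le C\ell^{1/2}\log(1/\ell)\,E(D)^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin by removing the jumps. Let $\chi$ be a Lipschitz function with
$0\le\chi\le1$ and $|\nabla\chi|\le1/\ell$ that equals $1$ on $\Gamma_\ell$ and
vanishes outside $\Gamma_{2\ell}$. Let $\rho_\ell$ be a standard mollifier supported
in $B(0,\ell)$, and put
\[
 b:=\chi\,(u-\rho_\ell*u)\in V .
\]
Then $[b]=[u]$, so $u-b\in H^1(D)$. The function $b$ does not change if a constant
is added to $u$. Hence Lemma~\ref{lem:poincare} gives, for $y\in\Gamma$,
\[
 \int_{B(y,3\ell)}\bigl(|\nabla b|^2+\ell^{-2}|b|^2\bigr)
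 \le C\int_{B(y,3\ell)}|\nabla u|^2
 +\frac C{\ell^2}\inf_\zeta\int_{B(y,4\ell)}|u-\zeta|^2
 \le CE(B(y,8\ell)).
\]
Let $y$ run through a maximal $\ell$-separated subset of $\Gamma$. The balls
$B(y,3\ell)$ cover $\Gamma_{2\ell}$, and the balls $B(y,8\ell)$ have bounded
overlap. Therefore
\begin{equation}\label{eq:b}
 \int_{B(x,r)}\bigl(|\nabla b|^2+\ell^{-2}|b|^2\bigr)\le CE(B(x,2r))
 \qquad(12\ell\le r\le R),
\end{equation}
and the same holds with $D$ in place of both balls. Note also that
\eqref{eq:resolvent} implies
\begin{equation}\label{eq:divfree}
 \fa(u,\phi)=0\qquad\text{for all }\phi\in H^1(D).
\end{equation}

(i) Define $z\in H_0^1(B(x,2r))$ by
\[
 \int\sigma\nabla z\cdot\nabla\overline\phi
 =\int_{B(x,r)}\sigma\nabla b\cdot\nabla\overline\phi
 \qquad\text{for all }\phi\in H_0^1(B(x,2r)).
\]
By \eqref{eq:divfree}, the function $u^*:=u-b+z$ solves
$\Div(\sigma\nabla u^*)=0$ in $B(x,r)$. To estimate $z$, let
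$\phi\in H_0^1(B(x,2r))$ solve $-\Div(\sigma\nabla\phi)=z$. Then
$\|\nabla\phi\|_{L^2}\le Cr\|z\|_{L^2}$. Since $\nabla b$ vanishes outside
$\Gamma_{2\ell}$, Lemma~\ref{lem:layer} with $s=2\ell$ gives
\[
 \|z\|_{L^2}^2
 =\Bigl|\int_{B(x,r)}\sigma\nabla b\cdot\nabla\overline\phi\Bigr|
 \le C\|\nabla b\|_{L^2(B(x,r))}\,(\ell/r)^{1/2}\log(r/\ell)\,r\|z\|_{L^2}.
\]
As $u-u^*=b-z$, the claim follows from \eqref{eq:b}.

(ii) Choose $\zeta$ such that $z:=u-b-\zeta$ has mean value zero on $D$. Let
$\phi\in H^1(D)$ solve $-\Div(\sigma\nabla\phi)=z$ with homogeneous Neumann
conditions on $\partial D$, so that $\|\nabla\phi\|_{L^2(D)}\le C\|z\|_{L^2(D)}$.
By \eqref{eq:divfree} we have $\|z\|_{L^2(D)}^2=|\fa(b,\phi)|$. Cover
$\Gamma_{2\ell}$ by a fixed number of balls of radius $R$ centered on $\Gamma$,
apply Lemma~\ref{lem:layer} in each, and conclude as in (i).
\end{proof}

We can now combine the two regimes. Recall the De Giorgi--Nash estimate
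\cite[Theorem~8.24]{GT01}. There is $\alpha\in(0,1)$, depending only on $N$ and the
ellipticity bounds of $\sigma$, such that every $H^1$-solution of
$\Div(\sigma\nabla z)=0$ in $B(x,r)$ satisfies
\begin{equation}\label{eq:DGN}
 \inf_\zeta\|z-\zeta\|_{L^2(B(x,\tau r))}
 \le C\tau^{N/2+\alpha}\inf_\zeta\|z-\zeta\|_{L^2(B(x,r))}
 \qquad(0<\tau\le1/2).
\end{equation}
We set $\beta:=\alpha/2$ and
\[
 k_t(x,y):=\frac{t^\beta}{(t+|x-y|)^{N-1+\beta}}\qquad(0<t\le1).
\]
A dyadic decomposition shows that
\begin{equation}\label{eq:kernel}
 \int_\Gamma k_t(x,y)\dd\mu(y)\le C,\qquad k_t(x,y)\le t^{1-N}
 \qquad(x,y\in\Gamma).
\end{equation}

\begin{theorem}\label{thm:resolvent}
For every $\theta\in(\pi/2,\pi)$ there are $\ell_0\in(0,1)$ and $C$ with the
following property. If $|\arg\lambda|\le\theta$, $\ell=1/|\lambda|\le\ell_0$ and
$h\in L^q(\Gamma)$, then $v=\lambda(\lambda+A)^{-1}h$ lies in $X$, and for all
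$x\in\Gamma^\circ$
\[
 |v(x)|\le C\Bigl(\ell^{1-N}\int_{\Gamma\cap B(x,2\ell)}|h|^q\dd\mu\Bigr)^{1/q}
 +C\Bigl(\int_\Gamma k_\ell(x,y)|h(y)|^2\dd\mu(y)\Bigr)^{1/2}.
\]
\end{theorem}
\begin{proof}
Put
\[
 O(r):=r^{-N/2}\inf_\zeta\|u-\zeta\|_{L^2(B(x,r))},\qquad
 H(r):=r^{-(N-1)/2}\|h\|_{L^2(\Gamma\cap B(x,r))}.
\]
Let $48\ell\le r\le R$, and let $u^*$ be the function from
Lemma~\ref{lem:compare}(i) for the ball $B(x,r/4)$. By Lemma~\ref{lem:cacc},
\[
 r^{-N/2}\|u-u^*\|_{L^2(B(x,r/4))}
 \le C\log(r/\ell)\bigl((\ell/r)^{1/2}O(r)+H(r)\bigr).
\]
Applying \eqref{eq:DGN} to $u^*$, we find a constant $C_1$ such that for
$0<\tau\le1/8$
\[
 O(\tau r)\le C_1\tau^\alpha O(r)
 +C_1\tau^{-N/2}\log(r/\ell)\bigl((\ell/r)^{1/2}O(r)+H(r)\bigr).
\]
First fix $\tau$ with $C_1\tau^\alpha\le\tau^\beta/2$. Then fix $K\ge48$ such that
$C_1\tau^{-N/2}s^{-1/2}\log s\le\tau^\beta/2$ for all $s\ge K$. With
$\ell_0:=R/K$ we obtain
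\begin{equation}\label{eq:decay}
 O(\tau r)\le\tau^\beta O(r)+C\log(r/\ell)\,H(r)\qquad(K\ell\le r\le R).
\end{equation}

Let $r_i:=\tau^{-i}K\ell$, and let $n\ge0$ be the largest integer with $r_n\le R$.
Then $r_n>\tau R$, and $\tau^n$ is comparable to $\ell$. Lemmas~\ref{lem:cacc}
and~\ref{lem:compare}(ii) give
\[
 O(r_n)\le C\log(1/\ell)\|h\|_2\le C(1+n)\|h\|_2 .
\]
Iterating \eqref{eq:decay}, we arrive at
\[
 O(K\ell)\le C(1+n)\tau^{n\beta}\|h\|_2
 +C\sum_{i=1}^n(1+i)\tau^{i\beta}H(r_i).
\]
The series $\sum_i(1+i)^2\tau^{i\beta}$ converges. So the Cauchy--Schwarz
inequality yields
\[
 O(K\ell)^2\le C\ell^\beta\|h\|_2^2
 +C\sum_{i=1}^n\frac{\ell^\beta}{r_i^{N-1+\beta}}
 \int_{\Gamma\cap B(x,r_i)}|h|^2\dd\mu
 \le C\int_\Gamma k_\ell(x,y)|h(y)|^2\dd\mu(y).
\]
Since $O(2\ell)\le CO(K\ell)$, the theorem follows from Lemma~\ref{lem:small}.
\end{proof}

\section{Evolution Problems}\label{sec:parabolic}
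\subsection{The linear equation}
By the spectral theorem, $T(z):=\e^{-zA}$ is a contraction on $L^2(\Gamma)$ for
$\Real z\ge0$. It is compact for $\Real z>0$. We first turn the resolvent estimate
into an estimate for $T$.

\begin{theorem}\label{thm:pointwise}
Let $\psi\in(0,\pi/2)$. Suppose that $z\ne0$ satisfies $|\arg z|\le\psi$, and put
$t:=\min\{|z|,1\}$. Then $T(z)$ maps $L^2(\Gamma)$ into $X$, and
\begin{equation}\label{eq:pointwise}
 |T(z)h(x)|^2\le C\int_\Gamma k_t(x,y)|h(y)|^2\dd\mu(y)
 \qquad(h\in L^2(\Gamma),\ x\in\Gamma^\circ).
\end{equation}
\end{theorem}
\begin{proof}
Fix $\theta\in(\pi/2+\psi,\pi)$, and let $\ell_0$ be as in
Theorem~\ref{thm:resolvent}. By that theorem, \eqref{eq:kernel} and H\"older's
inequality,
\begin{equation}\label{eq:qinfty}
 \|\lambda(\lambda+A)^{-1}\|_{L^q\to X}\le C|\lambda|^{(N-1)/q}
 \qquad(|\arg\lambda|\le\theta,\ |\lambda|\ge1/\ell_0).
\end{equation}

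Assume first that $t=|z|\le\ell_0$, and let $J:=(1+tA)^{-1}$. By \eqref{eq:qinfty}
and self-adjointness, $J$ has norm at most $Ct^{-(N-1)/q}$ from $L^q$ to $L^\infty$
and from $L^1$ to $L^{q'}$. By the Riesz--Thorin theorem the same bound holds from
$L^a$ to $L^b$ whenever $1\le a\le q$ and $1/a-1/b=1/q$. As $N/q=1/2$, the power
$J^N$ maps $L^2$ to $X$ with norm at most $Ct^{-(N-1)/2}$. The operator
$(1+tA)^NT(z)$ is bounded on $L^2$, uniformly in $z$. Hence
\begin{equation}\label{eq:ultra}
 \|T(z)\|_{L^2\to X}\le Ct^{-(N-1)/2}.
\end{equation}
This proves \eqref{eq:pointwise} if $h$ is supported in $B(x,2t)$.

Now let $h$ vanish on $B(x,2t)$. By \eqref{eq:ultra} and truncation we may assume
that $h\in L^q(\Gamma)$. We have
\[
 T(z)h=\frac1{2\pi i}\int_\gamma\e^{\lambda z}(\lambda+A)^{-1}h\dd\lambda,
\]
where $\gamma$ consists of the arc $\{|\lambda|=1/t,\ |\arg\lambda|\le\theta\}$ and
the rays $\{|\lambda|\ge1/t,\ \arg\lambda=\pm\theta\}$. The integral converges in
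$X$ by \eqref{eq:qinfty} and the resolvent identity, so it can be evaluated at
$x$. On $\gamma$ we have $\ell=1/|\lambda|\le t$. Therefore the first term in
Theorem~\ref{thm:resolvent} vanishes, and $k_\ell(x,y)\le Ck_t(x,y)$ for
$|x-y|\ge2t$. Since
$\int_\gamma|\e^{\lambda z}|\,|\lambda|^{-1}\,|\mathrm{d}\lambda|\le C$, we obtain
\eqref{eq:pointwise} for such $h$. A general $h$ is a sum of two functions of the
kinds just treated.

If $|z|>\ell_0$, write $T(z)=T(t_0)T(z-t_0)$ with $t_0:=\ell_0\cos\psi$. Then
$\|T(z)\|_{L^2\to X}\le C$ by \eqref{eq:ultra}. This suffices, because $k_t$ has a
positive lower bound on $\Gamma\times\Gamma$ for $\ell_0\le t\le1$.
\end{proof}

\begin{theorem}\label{thm:semigroup}\mbox{}
\begin{enumerate}[(i)]
\item For $1\le p\le\infty$ the operators $T(z)$ form a bounded holomorphic
semigroup of angle $\pi/2$ on $L^p(\Gamma)$, which is strongly continuous if
$p<\infty$. For $p\ge2$ and $0<t\le1$,
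\begin{equation}\label{eq:pinfty}
 \|T(t)\|_{L^p\to L^\infty}\le Ct^{-(N-1)/p}.
\end{equation}
\item The restriction of $T$ to $X$ is a compact, bounded holomorphic
$\mathrm{C}_0$-semigroup of angle $\pi/2$.
\item For $1<p,r<\infty$ the generator of $T$ on $L^p(\Gamma)$ has maximal
$L^r$-regularity. That is, the solution of $v'+Av=f$, $v(0)=0$, satisfies
\[
 \|v'\|_{L^r(0,\infty;L^p)}+\|Av\|_{L^r(0,\infty;L^p)}
 \le C_{p,r}\|f\|_{L^r(0,\infty;L^p)}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a sector $|\arg z|\le\psi<\pi/2$. By \eqref{eq:pointwise} and
\eqref{eq:kernel}, the operators $T(z)$ are uniformly bounded on $L^\infty$ in this
sector, and \eqref{eq:pinfty} holds. Since $T(z)^*=T(\overline z)$, duality and
interpolation give uniform bounds on every $L^p$. Likewise $T(\eps)$ is bounded
from $L^1$ to $L^2$ and from $L^2$ to $X$ for $\eps>0$. The factorization
$T(z)=T(\eps)T(z-2\eps)T(\eps)$ then shows that $T(z)$ is a compact operator from
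$L^1$ to $X$ that depends holomorphically on $z$ for $\Real z>0$.

For (i) and (ii) it remains to prove strong continuity on $X$, as $X$ is dense in
$L^p$ for $p<\infty$. It suffices to consider $h=[\phi]$, where each $\phi_j$ is
the restriction of a uniformly continuous function on $\R^N$. Let $\omega$ be a
common modulus of continuity of these functions. For $x\in\Gamma^\circ$ let
$\phi^x$ be the function that equals the constant $\phi_j(x)$ on $\Omega_j$. Then
\[
 T(z)[\phi^x]=[\phi^x],\qquad [\phi^x](x)=h(x),\qquad
 |h(y)-[\phi^x](y)|\le2\omega(|x-y|).
\]
Applying \eqref{eq:pointwise} to $h-[\phi^x]$, we get
\[
 |T(z)h(x)-h(x)|^2\le C\int_\Gamma k_t(x,y)\,\omega(|x-y|)^2\dd\mu(y).
\]
For every $\delta>0$ the right-hand side is at most
$C\omega(\delta)^2+C_{\delta,h}t^\beta$. Thus it tends to zero as $z\to0$,
uniformly in $x$.

For (iii) we use Weis' theorem \cite[Theorem~4.2]{Wei01}. For a bounded holomorphic
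semigroup on $L^p$, it reduces maximal regularity to the estimate
\begin{equation}\label{eq:Rbound}
 \Bigl\|\Bigl(\sum_n|T(z_n)h_n|^2\Bigr)^{1/2}\Bigr\|_p
 \le C_p\Bigl\|\Bigl(\sum_n|h_n|^2\Bigr)^{1/2}\Bigr\|_p
\end{equation}
for all finite families $(h_n)$ and all $z_n$ in a sector around the positive
axis. The case $p=2$ is trivial, and by duality we may assume that $p>2$. Let
$\mathcal M$ be the Hardy--Littlewood maximal operator of the doubling space
$(\Gamma,\mu)$. For $g\ge0$ a dyadic decomposition gives
$\int k_t(x,y)g(x)\dd\mu(x)\le C\mathcal Mg(y)$. So \eqref{eq:pointwise} implies
\[
 \int_\Gamma\sum_n|T(z_n)h_n|^2g\dd\mu
 \le C\int_\Gamma\sum_n|h_n|^2\mathcal Mg\dd\mu .
\]
As $\mathcal M$ is bounded on $L^{(p/2)'}$, this proves \eqref{eq:Rbound}.
\end{proof}

If $-A$ were a bounded perturbation of the generator of a contraction semigroup on
$X$, then we would have $\|T(t)\|_{X\to X}\le\e^{\omega t}$ for some $\omega$. This
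is false for the simplest cells with corners, so Theorem~\ref{thm:semigroup} cannot
be proved in that way.

\begin{example}\label{ex:triangle}
Let $D\subset\R^2=\C$ be the unit disc, let $\sigma$ be the identity matrix, and
let $\kappa=1$. Let the only cell be a triangle with a vertex at $0$ and two sides
on the rays of arguments $0$ and $\vartheta\in(0,\pi/2)$. Then there is no
$\omega\in\R$ such that $\|T(t)\|_{X\to X}\le\e^{\omega t}$ for all $t>0$.
\end{example}
\begin{proof}
Suppose that such an $\omega$ exists. Let $f,g\colon\Gamma\to[0,1]$ be smooth
functions with disjoint supports that avoid the vertices. From $T(t)1=1$ and
$T(t)(1-f)\le\e^{\omega t}$ we get $T(t)f\ge1-\e^{\omega t}$. Hence
\begin{equation}\label{eq:quasi}
 \fb(f,g)=-\lim_{t\to0}\frac1t\int_\Gamma g\,T(t)f\dd S\le\omega\int_\Gamma g\dd S.
\end{equation}

Let $u$ be the minimizer in the definition of $\fb(f,f)$. Its piecewise gradient is
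orthogonal to $\nabla H^1(D)$, so it equals $\nabla^\perp u^\sharp$ for some
$u^\sharp\in H_0^1(D)$. Integration by parts gives $\Delta u^\sharp=\pm f'S$, where
$f'$ is the derivative with respect to arc length. If $\mathcal G$ denotes the
Dirichlet Green function of $D$, it follows that
\[
 \fb(f,g)=\int_\Gamma\int_\Gamma\mathcal G(x,y)f'(x)g'(y)\dd S(x)\dd S(y).
\]
Take $f(r)=f_0(r/\eps)$ on the first side and
$g(s\e^{i\vartheta})=g_0(s/\eps)$ on the second, where $f_0$ and $g_0$ are non-zero
test functions on $(0,\infty)$ with values in $[0,1]$. Arc length increases with
$r$ on one side and decreases with $s$ on the other. Moreover,
$\mathcal G(x,y)+\frac1{2\pi}\log|x-y|$ is smooth. Integrating by parts in $r$ and
$s$, we find that
\[
 \lim_{\eps\to0}\fb(f,g)=\frac1{2\pi}\iint
 \Real\frac{\e^{i\vartheta}}{(r-s\e^{i\vartheta})^2}\,f_0(r)g_0(s)\dd r\dd s .
\]
Since $\cos\vartheta>0$, this limit is positive if $f_0$ is supported near $1$ and
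$g_0$ close to $0$. But the right-hand side of \eqref{eq:quasi} tends to zero.
\end{proof}

\subsection{Ionic currents}
We return to \eqref{eq:abstract}, with real $v$ and with $w$ taking values in
$\R^d$. Let $I$ and $G$ be measurable in $x$. Assume that they are bounded and
Lipschitz continuous in $(v,w)$ on bounded sets, uniformly in $x$. A
\emph{solution} on $[0,t_*)$ is a pair $(v,w)$ that is continuous with values in
$L^2$, is bounded in $L^\infty$ on compact subintervals, and satisfies
\begin{equation}\label{eq:mild}
 \begin{aligned}
 v(t)&=T(t)v_0-\int_0^tT(t-s)I(\cdot,v(s),w(s))\dd s,\\
 w(t)&=w_0+\int_0^tG(\cdot,v(s),w(s))\dd s .
 \end{aligned}
\end{equation}

\begin{lemma}\label{lem:local}
For all $v_0\in L^\infty(\Gamma)$ and $w_0\in L^\infty(\Gamma)^d$ there is a unique
maximal solution, defined on an interval $[0,t_*)$. If $t_*<\infty$, then it is
unbounded in $L^\infty$. Moreover, $v(t)\in X$ for $t>0$, and $v$ belongs to
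$H^1_{\mathrm{loc}}(0,t_*;L^2)\cap L^2_{\mathrm{loc}}(0,t_*;D(A))$.
\end{lemma}
\begin{proof}
Consider the closed subset of $\mathrm{C}([0,\tau];L^2)$ on which the
$L^\infty$-norm is at most $M$. Since $\sup_t\|T(t)\|_{L^\infty\to L^\infty}$ is
finite, we can choose $M$ and $\tau$, depending only on $\|(v_0,w_0)\|_\infty$,
such that the right-hand side of \eqref{eq:mild} maps this set into itself and is
a strict contraction. This gives existence and the blow-up criterion. Uniqueness
follows from Gronwall's lemma in $L^2$. We have
$v(t)=T(\eps)v(t-\eps)+O(\eps)$ in $L^\infty$, so $v(t)\in X$. The last claim is
maximal regularity in $L^2$.
\end{proof}

We consider two classes of currents. In both, $\delta$ and $K$ are positive
constants.
\begin{enumerate}
\item[(HH)] $I=g(x,w)v-g_*(x,w)$ and
$G_k=a_k(x,v)(1-w_k)-b_k(x,v)w_k$. Here $a_k,b_k\ge0$, we have $g\ge\delta$ for
$w\in[0,1]^d$, and $w_0$ takes values in $[0,1]^d$.
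\item[(FN)] $d=1$, $I=f(x,v)+a(x)w$ and $G=a(x)v-b(x)w$. Here
$a,b\in L^\infty(\Gamma)$, $b\ge\delta$, $f(x,\cdot)\in\mathrm{C}^1(\R)$, and
\[
 \partial_vf\ge-K,\qquad vf\ge\delta v^2-K,\qquad|f|\le K(1+|v|^K).
\]
\end{enumerate}
These contain the Hodgkin--Huxley model and, after rescaling $w$, the
FitzHugh--Nagumo model. Because of the dependence on $x$, both classes allow an
ohmic law $I=\delta v$ on the gap junctions.

\begin{theorem}\label{thm:nonlinear}
Assume (HH), or assume (FN) and $N\le3$. Then for all bounded initial data the
solution of \eqref{eq:abstract} exists for all times, and
\[
 \sup_{t\ge0}\bigl(\|v(t)\|_\infty+\|w(t)\|_\infty\bigr)<\infty .
\]
\end{theorem}
\begin{proof}
Let $\tau:=\min\{1,t_*/4\}$. In this proof constants may depend on the solution on
$[0,3\tau]$, where it is bounded, but not on $t$. By Lemma~\ref{lem:local} it
suffices to bound the solution on $[3\tau,t_*)$. Since $(N-1)/q<1$, estimate
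\eqref{eq:pinfty} gives
\begin{equation}\label{eq:smoothing}
 \|v(t)\|_\infty\le C\|v(t-\tau)\|_2
 +C\operatorname*{ess\,sup}_{t-\tau<s<t}\|I(\cdot,v(s),w(s))\|_q
 \qquad(3\tau\le t<t_*).
\end{equation}

Assume (HH). The equation for $w$ leaves $[0,1]^d$ invariant. Testing the equation
for $v$ with $v$ gives
$\frac12\frac{\mathrm d}{\mathrm dt}\|v\|_2^2\le-\delta\|v\|_2^2+C\|v\|_2$, so
$\|v\|_2\le C$. Hence $\|I\|_q\le C+C\|v\|_\infty^{1-2/q}$. By
\eqref{eq:smoothing}, the finite quantity $M(t):=\sup_{s\le t}\|v(s)\|_\infty$
satisfies $M\le C+CM^{1-2/q}$, and so it is bounded.

Now assume (FN) and $N\le3$. We first bound $\|v'\|_2$, by the usual smoothing
argument for gradient flows \cite[Chapter~III]{Bre73}. Testing with $(v,w)$ yields
\[
 \frac12\frac{\mathrm d}{\mathrm dt}\bigl(\|v\|_2^2+\|w\|_2^2\bigr)
 +\fb(v,v)+\int_\Gamma vf(\cdot,v)\dd\mu+\int_\Gamma bw^2\dd\mu=0 .
\]
Thus $v$, $w$ and $w'$ are bounded in $L^2$. Also, the integral of
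$\fb(v,v)+\int vf\dd\mu$ over any time interval of length $\tau$ is at most $C$.
The primitive $F(x,s):=\int_0^sf(x,\cdot)$ satisfies
\[
 f(x,0)s-\tfrac K2s^2\le F(x,s)\le sf(x,s)+\tfrac K2s^2 .
\]
Therefore $\Phi:=\frac12\fb(v,v)+\int F(\cdot,v)\dd\mu$ is bounded below, and for
$t\ge2\tau$ there is $s\in(t-2\tau,t-\tau)$ with $\Phi(s)\le C$. Since
\[
 \Phi'=-\|v'\|_2^2-\int_\Gamma awv'\dd\mu\le-\tfrac12\|v'\|_2^2+C,
\]
it follows that $\int_{t-\tau}^t\|v'\|_2^2\le C$. Next write $Y:=(v,w)$. Subtracting
the equations at two times and using $\partial_vf\ge-K$, we obtain
\[
 \|Y(t+\eps)-Y(t)\|_2\le\e^{K(t-s)}\|Y(s+\eps)-Y(s)\|_2\qquad(s\le t).
\]
Divide by $\eps$, let $\eps\to0$ and average over $s\in(t-\tau,t)$. This shows that
$\|v'(t)\|_2\le C$ for almost every $t\in[2\tau,t_*)$.

Fix such a $t$, and put $f_0(x,s):=f(x,s)-f(x,0)+Ks$. Then $sf_0(x,s)\ge0$ and
\[
 Av+f_0(\cdot,v)=g\qquad\text{for some $g$ with }\|g\|_2\le C .
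\]
Let $u$ be the real potential of $v$ with mean value zero. We claim that
\begin{equation}\label{eq:moser}
 \bigl\|u|u|^n\bigr\|_V\le C_n\qquad(n=0,1,2,\dots).
\end{equation}
For $n=0$ this follows from $\fa(u,u)\le\|g\|_2\|v\|_2$ and
Lemma~\ref{lem:poincare}. Let $n\ge1$, and assume \eqref{eq:moser} for $n-1$. Since
$N\le3$, the space $H^1(\Omega_j)$ embeds into $L^4(\Omega_j)$, and its traces lie
in $L^4(\partial\Omega_j)$. In particular, $u$ is bounded in
$L^{4n}(D)\subset L^{2n+2}(D)$. For $k>0$ put
\[
 z:=u\min\{|u|,k\}^n,\qquad\phi:=u\min\{|u|,k\}^{2n}.
\]
As $\phi$ is an increasing function of $u$, the jumps $[\phi]$ and $[u]=v$ have the
same sign. So \eqref{eq:A} gives $\fa(u,\phi)\le\int|g|\,|[\phi]|\dd\mu$. We also
have $|\nabla z|^2\le C_n\sigma\nabla u\cdot\nabla\phi$, and $|\phi|\le|z|^\eta$
with $\eta:=2-\frac1{n+1}$. Consequently
\[
 \|z\|_V^2\le C_n+C_n\sum_j\|z_j\|_{L^4(\partial\Omega_j)}^\eta
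 \le C_n+C_n\|z\|_V^\eta .
\]
Since $\eta<2$, this bounds $\|z\|_V$ independently of $k$, and \eqref{eq:moser}
follows.

By \eqref{eq:moser} and the trace embedding, $v$ is bounded in $L^p(\Gamma)$ on
$[2\tau,t_*)$ for every $p<\infty$. The same holds for $w$, because $w'=av-bw$ and
$b\ge\delta$. As $f$ grows polynomially, $I$ is bounded in $L^q(\Gamma)$. Now
\eqref{eq:smoothing} shows that $v$ is bounded in $L^\infty$, and then so is $w$.
\end{proof}

\end{document}
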